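\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{theoremproof}[1]
  {\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{#1}}}]}
  {\end{proof}}

\newcommand{\Cantor}{2^\omega}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\Fin}{[\omega]^{<\omega}}
\newcommand{\Inf}{[\omega]^\omega}
\newcommand{\Pfin}{\mathcal P(\omega)/\mathrm{fin}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\wlambda}{\mathrm{w}\lambda}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\A}{\mathcal A}
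\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}

\title{Short proofs for weak \texorpdfstring{$\lambda$}{lambda}-sets
and almost-normal MAD families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corral, Rodrigues and Ronchim showed that the smallest sets of reals which
fail to be weak $\lambda$-sets have size $\max\{\fb,\fs\}$. We prove this
directly from the definitions of $\fb$ and $\fs$. The example is a
coordinatewise product of an unbounded family with a splitting family, and
neither interval partitions nor the block-splitting theorem are needed.
We also simplify three of their other results. We obtain a weak
$\lambda$-set that is not a $\lambda$-set from $\fp=\fc$ without Hindman's
theorem, we show without Luzin sets that the Cohen model has no such set, and
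we obtain an almost-normal MAD family from $\CH$ by taking one ultrapower.
\end{abstract}

\section{Introduction}

Many special sets of reals are defined by requiring certain of their subsets
to have low relative Borel complexity; see \cite{MillerSurvey}. The basic
example for us is a \emph{$\lambda$-space}, a space all of whose countable
subsets are $G_\delta$. Rodrigues, Ronchim and Szeptycki \cite{RRS} were led
to a weaker property by their work on Isbell--Mr\'owka spaces.

\begin{definition}
Subsets $Y,Z$ of a space $X$ are \emph{separated} if some set that is both
$F_\sigma$ and $G_\delta$ in $X$ contains $Y$ and misses $Z$. We call $X$ a
\emph{weak $\lambda$-space} if any two disjoint countable subsets of $X$ are
separated. For separable metrizable spaces we speak of \emph{$\lambda$-sets}
and \emph{weak $\lambda$-sets}.
\end{definition}

Rothberger \cite{Rothberger} proved that the $\lambda$-property first fails
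at the bounding number $\fb$. Let $\non(\wlambda)$ be the smallest size of a
separable metrizable space that is not a weak $\lambda$-set. Corral,
Rodrigues and Ronchim \cite{CRR} computed this cardinal, and our main purpose
is to give a simpler proof of their theorem. Theorems~1--5 below are all due
to them and are numbered as in \cite{CRR}, although we state
Theorem~\ref{thm:cohen} for a larger class of spaces.

\begin{theorem}\label{thm:non}
The cardinal $\non(\wlambda)$ equals $\max\{\fb,\fs\}$.
\end{theorem}

The lower bound is short. We keep the known arguments for it and give them in
full. In \cite{CRR}, the upper bound passes through a third cardinal. A
recursion turns a supposed separating set into an interval partition, and the
theorem of Kamburelis and W\k{e}glorz \cite{KW} on the block-splitting number
then gives a contradiction. We remove both steps by multiplying $0$--$1$
sequences from an unbounded family by sequences of signs from a splitting
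family. As in \cite{KW}, unboundedness produces an infinite set, which is then
split. Here this is a set of single coordinates, so an ordinary splitting
family suffices.

Theorem~\ref{thm:non} and Rothberger's theorem show that the two classes of
sets differ when $\fb<\fs$. The next three results concern the other cases.

\begin{theorem}\label{thm:sb}
Under $\fs<\fb$, all first countable weak $\lambda$-spaces are
$\lambda$-spaces.
\end{theorem}

\begin{theorem}\label{thm:cohen}
After $\omega_2$ Cohen reals are added to a model of $\CH$, all first
countable weak $\lambda$-spaces are $\lambda$-spaces.
\end{theorem}

\begin{theorem}\label{thm:pc}
Under $\fp=\fc$, some weak $\lambda$-set fails to be a $\lambda$-set.
\end{theorem}

Our proof of Theorem~\ref{thm:sb} is that of \cite{CRR}, arranged so that it
can be reused. Theorem~\ref{thm:cohen} is proved in \cite{CRR} for separable
metrizable spaces, whose size is first bounded by means of a theorem of Miller
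\cite{Miller1983} on images of Luzin sets. We need no bound on the size.
Theorem~\ref{thm:pc} is due independently to Osipov and Lipin \cite{OL}. Both
earlier proofs rest on Hindman's finite-unions theorem \cite{Hindman}, which
we replace by a greedy choice.

Finally, Garc\'ia-Balan and Szeptycki \cite{GS} asked whether the
Isbell--Mr\'owka space $\Psi(\A)$ of a maximal almost disjoint (MAD) family
$\A$ can be almost-normal. The definitions are recalled in
Section~\ref{sec:mad}.

\begin{theorem}\label{thm:mad}
Under $\CH$, the space $\Psi(\A)$ is almost-normal for some MAD family $\A$.
\end{theorem}

The proof in \cite{CRR} is a transfinite construction supported by several
extension lemmas. We observe that the required property is first-order in
$\Pfin$ with a predicate for $\A$, so that Parovi\v cenko's classical
characterization of this algebra applies. The sixth theorem of \cite{CRR}, on
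the Open Coloring Axiom, is already a short deduction from known results, and
we do not treat it.

\medskip
Here is the plan.
\begin{itemize}[leftmargin=\parindent]
\item Section~\ref{sec:prelim}: we fix notation and prove two elementary
lemmas.
\item Section~\ref{sec:non}: we prove Theorem~\ref{thm:non}, using nothing
beyond these two lemmas.
\item Section~\ref{sec:pc}: we prove Theorem~\ref{thm:pc}.
\item Sections~\ref{sec:sb} and~\ref{sec:cohen}: we derive
Theorems~\ref{thm:sb} and~\ref{thm:cohen} from a common lemma.
\item Section~\ref{sec:mad}: we prove Theorem~\ref{thm:mad}.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

Subsets of $\omega$ are treated as points of $\Cantor=\{0,1\}^\omega$, and
$k=\{0,\dots,k-1\}$ for $k\in\omega$. The notation $f\le^*g$ means that
$f(n)\le g(n)$ for all but finitely many $n$, and $A\subseteq^*B$ means that
$A\setminus B$ is finite. The increasing enumeration of $w\in\Inf$ is $e_w$.

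A family $\mathcal B\subseteq\Inf$ is \emph{unbounded} if no $g\in\Baire$
satisfies $e_w\le^*g$ for all $w\in\mathcal B$. The cardinal $\fb$ is the
smallest size of a subset of $\Baire$ with no $\le^*$-upper bound. Every
function lies below a strictly increasing one, so there is an unbounded
$\mathcal B\subseteq\Inf$ of size $\fb$.

A set $S$ \emph{splits} $A$ when neither $A\cap S$ nor $A\setminus S$ is
finite. The cardinal $\fs$ is the smallest size of a \emph{splitting family},
that is, a family containing for each $A\in\Inf$ a set that splits $A$.

The cardinal $\fp$ is the smallest size of a family $\mathcal F$ of subsets of
a countable set such that all finite intersections from $\mathcal F$ are
infinite, but no infinite $P$ satisfies $P\subseteq^*F$ for all
$F\in\mathcal F$. We have $\aleph_1\le\fp\le\min\{\fb,\fs\}$ and
$\max\{\fb,\fs\}\le\fc$; see \cite{Blass}.

Both of the following lemmas are standard. The first is the observation behind
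Rothberger's theorem.

\begin{lemma}\label{lem:compact}
Countably many compact subsets of $\Inf$ cannot cover an unbounded family.
\end{lemma}

\begin{proof}
Let $K_0,K_1,\ldots\subseteq\Inf$ be compact. The function $w\mapsto e_w(n)$
is locally constant on $\Inf$, so it has an upper bound $g(n)$ on
$K_0\cup\dots\cup K_n$. Then $e_w\le^*g$ for every $w\in\bigcup_mK_m$.
\end{proof}

A sequence of sets $(C_n)$ \emph{converges on} $E$ if $\chi_{C_n}(x)$ is
eventually constant for every $x\in E$. For part (b) below, compare
\cite[Theorem~3.2]{Blass}.

\begin{lemma}\label{lem:converge}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $Y=\bigcup_nY_n$ and $Z=\bigcup_nZ_n$ be increasing unions in a
space $X$, and let $C_n$ be clopen with
$Y_n\subseteq C_n\subseteq X\setminus Z_n$. If a subsequence of $(C_n)$
converges on $X$, then $Y$ and $Z$ are separated.
\item If $|E|<\fs$, then every sequence of sets has a subsequence converging
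on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(C_n)_{n\in N}$ converges on $X$, then the set
\[
 \bigcup_m\bigcap_{n\in N\setminus m}C_n
 =\bigcap_m\bigcup_{n\in N\setminus m}C_n
\]
is $F_\sigma$ and $G_\delta$, contains $Y$ and misses $Z$.

(b) Index the subsequence by an infinite set that is split by none of the sets
$\{n:x\in C_n\}$, $x\in E$.
\end{proof}

\section{The smallest size of a non-weak
\texorpdfstring{$\lambda$}{lambda}-set}
\label{sec:non}

The lower bound combines Rothberger's argument for $\fb$ with the argument of
\cite[Lemma~3.2]{CRR} for $\fs$.

\begin{lemma}\label{lem:lower}
A metric space $(X,\rho)$ with $|X|<\max\{\fb,\fs\}$ is a weak
$\lambda$-space.
\end{lemma}

\begin{proof}
Let $Y,Z\subseteq X$ be disjoint, countable and, without loss of generality,
nonempty. Write them as increasing unions of nonempty finite sets $Y_n,Z_n$.
Since $|X|<\fc$, there are arbitrarily small positive $r_n<\rho(Y_n,Z_n)$ that
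are not values of $\rho(\cdot,Y_n)$. For any such choice, the set
$C_n=\{x:\rho(x,Y_n)<r_n\}$ is clopen, contains $Y_n$ and misses $Z_n$.

If $|X|<\fs$, a subsequence of $(C_n)$ converges on $X$ by
Lemma~\ref{lem:converge}(b). If $|X|<\fb$, let $g$ be a positive
$\le^*$-bound for the functions $n\mapsto\lceil1/\rho(x,Y_n)\rceil$,
$x\in X\setminus Y$, and take $r_n<1/g(n)$. Then each $x\notin Y$ lies in only
finitely many $C_n$, so $(C_n)$ itself converges on $X$. In either case
Lemma~\ref{lem:converge}(a) applies.
\end{proof}

\begin{theoremproof}{thm:non}
By Lemma~\ref{lem:lower}, it remains to find an example of size at most
$\max\{\fb,\fs\}$. We work in $T=\{-1,0,1\}^\omega$, a copy of the Cantor set,
and multiply sequences coordinatewise.

Fix an unbounded family $\mathcal B\subseteq\Inf\subseteq\{0,1\}^\omega$ of
size $\fb$. Fix also a splitting family of size $\fs$, written as a set
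$\mathcal S\subseteq\{-1,1\}^\omega$. Thus on each infinite subset of
$\omega$, some $s\in\mathcal S$ takes both signs infinitely often. For
$\varepsilon=\pm1$, let $Y_\varepsilon$ consist of the nonzero finitely
supported sequences in $T$ whose last nonzero entry is $\varepsilon$. These
two sets are countable and disjoint. Put
\[
 X=Y_1\cup Y_{-1}\cup\{ws:w\in\mathcal B,\ s\in\mathcal S\}.
\]
To see that $Y_1$ and $Y_{-1}$ are not separated in $X$, it suffices to show
that any $G_\delta$ subsets $G_1\supseteq Y_1$ and $G_{-1}\supseteq Y_{-1}$ of
$T$ have a common point in $X$.

Write $G_\varepsilon=\bigcap_nU^\varepsilon_n$, where the sets
$U_n^\varepsilon$ are open and decrease with $n$, and let
\[
 V_n=\bigl\{w\in\Cantor:ws\in U_n^{s(n)}
 \text{ for every }s\in\{-1,1\}^\omega\bigr\}.
\]
This set is open, because its complement is a projection of the compact set
$\{(w,s):ws\notin U_n^{s(n)}\}$. It contains every finite $w$ with $\max w=n$,
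because then $ws\in Y_{s(n)}$. Consequently, the compact sets
\[
 K_m=\{w\in\Cantor:m\in w\}\setminus\bigcup_{n\ge m}V_n
\]
have no finite members. By Lemma~\ref{lem:compact}, some $w\in\mathcal B$ lies
in no $K_m$. As $w$ is infinite, the set $A=\{n:w\in V_n\}$ is infinite.

Choose $s\in\mathcal S$ taking both signs infinitely often on $A$. For each
sign $\varepsilon$, we have $ws\in U^\varepsilon_n$ for infinitely many $n$.
Hence $ws\in X\cap G_1\cap G_{-1}$.
\end{theoremproof}

\section{Distinguishing the two classes under
\texorpdfstring{$\fp=\fc$}{p=c}}
\label{sec:pc}

We build a set on which every sequence of clopen subsets of $\Cantor$ has a
convergent subsequence. As in \cite{CRR,OL}, it consists of $\Fin$ and
unboundedly growing points chosen along a decreasing chain. The chains in
those papers consist of block sequences. We instead let the available blocks
depend on the finite set being extended, as in the superperfect trees of
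\cite{Kechris}. This freedom makes Ramsey theory unnecessary.

\begin{definition}
An \emph{arrow from $t$ to $u$} is a pair $(t,u)$ of finite subsets of
$\omega$ such that $t$ is a proper initial segment of $u$. Its \emph{height}
is $\min(u\setminus t)$. A \emph{system} is a set $R$ of arrows which is
transitive as a relation and contains, for each $t\in\Fin$, arrows from $t$ of
arbitrarily large height. Let
\[
 [R]=\Bigl\{\bigcup_it_i:(t_i,t_{i+1})\in R\text{ for all }i\in\omega\Bigr\}.
\]
We write $R'\preceq R$ if, for some $m$, every arrow of $R'$ of height at
least $m$ is in $R$.
\end{definition}

The set of all arrows is a system, and $\preceq$ is transitive. Heights
increase strictly along a path of arrows, and the composite of a finite path
has the height of its first arrow. In particular, $R'\preceq R$ implies
$[R']\subseteq[R]$.

Each $[R]$ is unbounded. Indeed, given $g$, choose a path in which
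$(t_i,t_{i+1})$ has height greater than $g(|t_i|)$. Its union $x$ satisfies
$e_x(|t_i|)>g(|t_i|)$ for all $i$.

\begin{lemma}\label{lem:tower}
Every $\preceq$-decreasing sequence of systems $(R_\xi)_{\xi<\delta}$ with
$0<\delta<\fp$ has a lower bound which is a system.
\end{lemma}

\begin{proof}
Fix $t\in\Fin$. For $\xi<\delta$ and $m\in\omega$, consider the set of arrows
of $R_\xi$ from $t$ of height at least $m$. There are fewer than $\fp$ such
sets, and their finite intersections are infinite. So there is a set $P_t$ of
arrows from $t$, of unbounded heights, with $P_t\subseteq^*R_\xi$ for all
$\xi$.

Let $f_\xi(t)$ exceed all heights in $P_t\setminus R_\xi$. Since $\delta<\fb$,
there is $f:\Fin\to\omega$ such that, for each $\xi$, we have
$f_\xi(t)\le f(t)$ for all but finitely many $t$. Let $P$ consist, for all
$t$, of the arrows in $P_t$ of height at least $f(t)$. Each
$P\setminus R_\xi$ is finite, so a path in $P$ whose first arrow is high
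enough lies entirely in $R_\xi$. The transitive closure of $P$ is therefore
the required system.
\end{proof}

The next lemma is a relative of Mazurkiewicz's theorem on subsequences that
converge on a perfect set; see \cite{CZ}.

\begin{lemma}\label{lem:greedy}
Let $R$ be a system and $(C_n)$ a sequence of clopen subsets of $\Cantor$.
There is a system $R'\subseteq R$ such that a subsequence of $(C_n)$ converges
on $\Fin\cup[R']$.
\end{lemma}

\begin{proof}
After passing to a subsequence, we may assume that $c(t)=\lim_n\chi_{C_n}(t)$
exists for all $t\in\Fin$. Let $k_0=0$. Given $k_j$, make the following
choices in order.
\begin{enumerate}[label=(\roman*)]
\item Take $n_j$, larger than all earlier $n_i$, with
$\chi_{C_{n_j}}(t)=c(t)$ for all $t\subseteq k_j$.
\item Take $l_j>k_j$ such that $\chi_{C_{n_j}}(x)$ depends only on
$x\cap l_j$.
\item For each $t\subseteq k_j$, among the arrows $(t,u)\in R$ of height at
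least $l_j$, \emph{select one with $c(u)$ as large as possible}.
\item Take $k_{j+1}>l_j$ with $u\subseteq k_{j+1}$ for all the arrows $(t,u)$
just selected.
\end{enumerate}
The transitive closure $R'$ of the set of selected arrows is a system
contained in $R$.

Let $x\in[R']$, and write $x=\bigcup_it_i$ with every $(t_i,t_{i+1})$
selected. The arrow $(t_i,t_{i+2})$ belongs to $R$ and has the same height as
$(t_i,t_{i+1})$, so (iii) gives $c(t_{i+2})\le c(t_{i+1})$. Thus $c(t_i)$ is
eventually constant.

Take $j$ large enough that $t_0\subseteq k_j$. The difference
$t_{i+1}\setminus t_i$ is contained in $k_j$ if its arrow was selected before
stage $j$, and is disjoint from $l_j$ otherwise. Hence
$x\cap l_j=t_{i(j)}\subseteq k_j$ for some $i(j)$, and $i(j)\to\infty$ as
$j\to\infty$. By (ii) and (i), $\chi_{C_{n_j}}(x)=c(t_{i(j)})$, which is
eventually constant.
\end{proof}

\begin{theoremproof}{thm:pc}
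List $\Baire$ as $(g_\alpha)_{\alpha<\fc}$, and list all sequences of clopen
subsets of $\Cantor$ as $(\mathcal C_\alpha)_{\alpha<\fc}$.
Lemmas~\ref{lem:tower} and~\ref{lem:greedy} yield a $\preceq$-decreasing
sequence of systems $(R_\alpha)_{\alpha<\fc}$ such that a subsequence of
$\mathcal C_\alpha$ converges on $\Fin\cup[R_\alpha]$. Pick
$x_\alpha\in[R_\alpha]$ with $e_{x_\alpha}\not\le^*g_\alpha$, and let
$X=\Fin\cup\{x_\alpha:\alpha<\fc\}$.

If $\Fin$ were $G_\delta$ in $X$, the unbounded family
$\{x_\alpha:\alpha<\fc\}$ would lie in a $\sigma$-compact subset of $\Inf$,
contrary to Lemma~\ref{lem:compact}. So $X$ is not a $\lambda$-set.

The set $\Fin\cup[R_\alpha]$ contains all of $X$ except possibly the points
$x_\xi$ with $\xi<\alpha$, and there are fewer than $\fc=\fs$ of these. By
Lemma~\ref{lem:converge}(b), a further subsequence of $\mathcal C_\alpha$
converges on all of $X$. Given two disjoint finite subsets of $\Cantor$, some
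clopen set contains the first and misses the second. Hence
Lemma~\ref{lem:converge}(a) shows that $X$ is a weak $\lambda$-set.
\end{theoremproof}

\section{Weak \texorpdfstring{$\lambda$}{lambda}-spaces under
\texorpdfstring{$\fs<\fb$}{s<b}}
\label{sec:sb}

In this section and the next, we suppose that $X$ is a first countable weak
$\lambda$-space with a countable subset $D$ that is not $G_\delta$, and we
seek a contradiction. Separating pairs of points shows that $X$ is $T_1$, so
its finite subsets are $G_\delta$. Thus $D$ is infinite. Enumerate it without
repetitions as $\{d_n:n\in\omega\}$, and let $(U(n,k))_{k\in\omega}$ be a
decreasing open base at $d_n$. For $g\in\Baire$ and $x\in X$, put
\[
 A_g(x)=\{n:x\in U(n,g(n))\}.
\]
The following lemma is extracted from the proof of
\cite[Proposition~5.1]{CRR}.

\begin{lemma}\label{lem:radii}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
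\item For every $g\in\Baire$ there is $x_g\in X$ such that $A_g(x_g)$ is
infinite.
\item For every $S\subseteq\omega$ there is $h_S\in\Baire$ such that $S$
splits none of the sets $A_{h_S}(x)$, $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $G_\delta$ set
$\bigcap_m\bigl(\{d_n:n<m\}\cup\bigcup_{n\ge m}U(n,g(n))\bigr)$ contains $D$,
so it has a point outside $D$. Any such point will do.

(b) For $i<2$, choose decreasing open sets
$W_k^i\supseteq\{d_n:\chi_S(n)=i\}$ such that $\bigcap_kW_k^0$ and
$\bigcap_kW_k^1$ are disjoint. Choose $h_S(n)$ with
$U(n,h_S(n))\subseteq W_n^{\chi_S(n)}$. If $S$ split $A_{h_S}(x)$, then $x$
would belong to both intersections.
\end{proof}

\begin{theoremproof}{thm:sb}
Let $\mathcal S$ be a splitting family of size $\fs<\fb$, and take $g$ with
$h_S\le^*g$ for all $S\in\mathcal S$. Some $S\in\mathcal S$ splits
$A_g(x_g)$. Since $A_g(x_g)\subseteq^*A_{h_S}(x_g)$, it also splits
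$A_{h_S}(x_g)$, contrary to Lemma~\ref{lem:radii}(b).
\end{theoremproof}

\section{Weak \texorpdfstring{$\lambda$}{lambda}-spaces after adding Cohen
reals}
\label{sec:cohen}

Let $V\models\CH$, and let $G$ be $V$-generic for the poset
$\Fn(\omega_2\times\omega,2)$ of finite partial functions. For
$I\subseteq\omega_2$ in $V$, put $G_I=G\cap\Fn(I\times\omega,2)$. We use the
following standard facts \cite{Kunen}. Cofinalities are preserved, and
$V[G_\alpha]\models\CH$ for $\alpha<\omega_2$. Each real of $V[G_I]$ lies in
$V[G_J]$ for some countable $J\subseteq I$ in $V$. If $I,J\in V$ are disjoint,
then $G_J$ is generic over $V[G_I]$.

The idea of coloring $D$ by a Cohen real comes from \cite[Lemma~6.2]{CRR}.

\begin{theoremproof}{thm:cohen}
Work in $V[G]$, with the notation of Section~\ref{sec:sb}, and put
$\Phi(g)=A_g(x_g)\in\Inf$. By the facts above, closing off in $\omega_1$ steps
gives $\alpha<\omega_2$ of cofinality $\omega_1$ such that $M=V[G_\alpha]$
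contains $\Phi(g)$ for every $g\in M\cap\Baire$.

Let $S=\{n:(\bigcup G)(\alpha,n)=1\}$. Choose a countable $J\in V$ with
$\alpha\in J\subseteq\omega_2\setminus\alpha$ and $h_S\in M[G_J]$, and let
$\dot h\in M$ be a name for $h_S$ that is forced to lie in $\Baire$. In $M$,
list $\Fn(J\times\omega,2)$ as $(p_k)_{k\in\omega}$ and choose $g\in\Baire$ so
that, whenever $k\le n$, $i<2$ and
$(\alpha,n)\notin\operatorname{dom}p_k$, some extension of
$p_k\cup\{((\alpha,n),i)\}$ forces $\dot h(n)\le g(n)$. This is possible
because each $g(n)$ has to meet only finitely many lower bounds.

Fix $i<2$ and $m\in\omega$. Consider the conditions $q$ such that, for some
$n\in\Phi(g)\setminus m$, we have $q(\alpha,n)=i$ and
$q\Vdash\dot h(n)\le g(n)$. They form a dense set, since $\Phi(g)$ is
infinite, and this set belongs to $M$. By genericity, $S$ splits
\[
 \{n\in\Phi(g):h_S(n)\le g(n)\}\subseteq A_{h_S}(x_g),
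\]
contrary to Lemma~\ref{lem:radii}(b).
\end{theoremproof}

\section{An almost-normal MAD family from an ultrapower}
\label{sec:mad}

A \emph{MAD family} is an infinite $\A\subseteq\Inf$ which is maximal among
families whose members have pairwise finite intersections. In
$\Psi(\A)=\omega\cup\A$, the points of $\omega$ are isolated, and the sets
$\{a\}\cup(a\setminus k)$, $k\in\omega$, form a base at $a\in\A$. A space is
\emph{almost-normal} if a regular closed set and a closed set disjoint from it
always have disjoint neighborhoods.

We quote two classical results.

\begin{proposition}[{\cite[Theorems~4.1.9 and~6.1.1]{CK}}]
\label{prop:ultrapower}
An ultrapower of a structure in a countable language by a nonprincipal
ultrafilter on $\omega$ satisfies the same first-order sentences as that
structure. It is also $\aleph_1$-saturated: every countable, finitely
satisfiable set of formulas in one variable, with parameters, is realized in
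it.
\end{proposition}

\begin{proposition}[{Parovi\v cenko \cite{Parovicenko}; see
\cite[Section~1]{vanMill}}]
\label{prop:parovicenko}
Assume $\CH$, and let $\mathbb B$ be a Boolean algebra of size $\fc$. Suppose
that whenever $a_0\le a_1\le\cdots$ and $b_0\ge b_1\ge\cdots$ in $\mathbb B$
satisfy $a_n<b_n$ for all $n$, some $x\in\mathbb B$ satisfies $a_n<x<b_n$ for
all $n$. Then $\mathbb B\cong\Pfin$.
\end{proposition}

Transferring a predicate between saturated structures is a standard device of
model theory. For an earlier use of $\CH$ to control the sets that partition a
MAD family, see Baumgartner and Weese \cite{BW}.

\begin{theoremproof}{thm:mad}
The algebra of clopen subsets of $\omega\times\Cantor$ is atomless and has
size $\fc$. Its subset $P=\{\{n\}\times\Cantor:n\in\omega\}$ has the following
properties.
\begin{enumerate}[label=(\arabic*)]
\item $P$ is an infinite set of pairwise disjoint nonzero elements.
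\item Every nonzero element meets a member of $P$.
\item For every $c$ there is $d$ such that, for all $a\in P$, we have $a\le d$
if $a\wedge c\ne0$, and $a\wedge d=0$ if $a\wedge c=0$.
\end{enumerate}
For (3), let $d$ be the union of the members of $P$ that meet $c$.

Let $(\mathbb B,P^*)$ be an ultrapower of this algebra, with the predicate
$P$, by a nonprincipal ultrafilter on $\omega$. Then $|\mathbb B|=\fc$. By
Proposition~\ref{prop:ultrapower}, $\mathbb B$ is atomless and $P^*$ satisfies
(1)--(3). For $a_n,b_n$ as in Proposition~\ref{prop:parovicenko}, the formulas
$a_n<x<b_n$ are finitely satisfiable because $\mathbb B$ is atomless, so they
are realized by saturation. We may therefore identify $\mathbb B$ with
$\Pfin$. Let $\A$ contain one representative of each member of $P^*$. By (1)
and (2), $\A$ is a MAD family.

Let $K\subseteq\Psi(\A)$ be regular closed, and let $L$ be closed and disjoint
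from $K$. Since $\omega$ is dense, $K$ is the closure of $C=K\cap\omega$, so
$a\in\A$ belongs to $K$ exactly when $a\cap C$ is infinite. By (3), there is
$D\subseteq\omega$ such that $a\subseteq^*D$ for $a\in\A\cap K$, while
$a\cap D$ is finite for $a\in\A\setminus K$. Put $O=K\cup(D\setminus L)$.

Each $a\in\A\cap K$ lies outside the closed set $L$, so $a\cap L$ is finite
and $a\subseteq^*O$. Each $a\in\A\setminus K$ has finite intersection with
$C\cup D$, hence with $O$. Thus $O$ is clopen. It contains $K$ and misses $L$,
so $\Psi(\A)$ is almost-normal.
\end{theoremproof}

\section*{Use of artificial intelligence}

This paper, including its proofs, was written by an AI model.

\end{document}
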